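\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\CN}{\mathbb C^N}
\newcommand{\CNO}{\mathbb C^{N+1}}
\newcommand{\hx}{\widehat X}
\newcommand{\hy}{\widehat Y}

\begin{document}

\subjclass[2020]{32E20}
\title[Hulls without analytic discs]{An elementary construction of polynomial hulls\\ without analytic discs over a given hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Izzo and Levenberg that every nontrivial polynomial hull in $\CN$ is the projection, with totally disconnected fibers, of a polynomial hull in $\CNO$ containing no analytic discs. The new hull is defined by one explicit quadratic recursion, and the main tools are symmetric polynomials and Montel's theorem. Applied to a Cantor set in $\C^2$, the construction directly produces a Cantor set in $\C^3$.
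\end{abstract}

\maketitle

\section{Introduction}

The maximum principle places an analytic disc in the polynomial hull $\hx$ of a compact set $X\subset\CN$ whenever the boundary of the disc lies in $X$. Gabriel Stolzenberg \cite{Stol} discovered that a hull can be \emph{nontrivial}, that is, strictly larger than $X$, without containing any analytic disc. John Wermer \cite{Wermer}, drawing on Brian Cole's method of adjoining square roots \cite{Cole}, later found such a hull in $\C^2$ lying over the closed unit disc and generated by a set lying over the unit circle. Alexander Izzo and Norman Levenberg showed that any nontrivial hull can serve as the base. The purpose of this note is to give an elementary proof of their theorem \cite[Theorem~1.1]{IL}.

\begin{theorem}\label{main}
For every compact set $X\subset\CN$ with nontrivial polynomial hull there is a compact set $Y\subset\CN\times\C$ with the following properties, where $\pi:\hy\to\CN$ is the map $\pi(z,w)=z$:
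\begin{enumerate}
\item[(i)] $\pi(Y)=X$;
\item[(ii)] $\pi(\hy\setminus Y)=\hx\setminus X$;
\item[(iii)] there is no analytic disc in $\hy$;
\item[(iv)] $\pi^{-1}(z)$ is totally disconnected for every $z\in\hx$.
\end{enumerate}
\end{theorem}

Walter Rudin \cite{Rudin} proved that there is a Cantor set in $\C^2$ with nontrivial polynomial hull (see also Vitushkin \cite{Vit}). Starting from such a set, one arrives at the following result of \cite{IL}, which Izzo also obtained by a different method in \cite{Izzo}.

\begin{corollary}\label{cantor}
Some Cantor set in $\C^3$ has a nontrivial polynomial hull in which there is no analytic disc.
\end{corollary}

The proof of Theorem~\ref{main} in \cite{IL} takes $Y$ to be the part over $X$ of an unbounded pseudoconcave set built by Tobias Harz, Nikolay Shcherbina, and Giuseppe Tomassini \cite{HST}. It uses their main theorem and further properties extracted from its proof. It then identifies $\hy$ by means of S\l odkowski's theorem on analytic multifunctions \cite{Slod} and the equality of polynomial and plurisubharmonic hulls. (An earlier version of \cite{IL} followed Wermer's argument and gave a set in $\C^{2N}$ rather than $\CNO$.) Most of the work lies in \cite{HST}. The set there is a limit of graphs of sums of terms $\varepsilon\sqrt{z_j-a}$. When $N>1$, the singularities of terms in different variables can cancel, and delicate estimates are needed to exclude analytic discs.

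None of these results is used below. We nest the square roots instead of adding them, by means of a recursion
\[
f_0=w,\qquad f_{n+1}=c_n\bigl(f_n^2-q_n(z)\bigr)
\]
with explicit constants $c_n\to\infty$. The hull $\hy$ will be the set of points over $\hx$ at which $|f_n|\le2$ for all $n$. On this set each $q_n$ separately is close to the square of a polynomial bounded by $2$, so the question of cancellation does not arise and the argument is the same for every $N$.

Several of the ideas have earlier sources. Up to normalization, a recursion of this form is used over a disc in the plane by Romain Dujardin \cite[Section~1]{Duj}, who bases his construction on one of Julien Duval and Nessim Sibony \cite{DS}. This is the closest precedent for our construction. The use of square roots to destroy analytic structure is due to Cole and Wermer, and fibers are covered by $2^n$ small discs in \cite[Lemma~2]{HST}. What is added here is that the recursion works over an arbitrary hull, with constants fixed in advance, and that discs can then be excluded by a normal families argument. In addition, the level sets of the $f_n$ reduce the identification of $\hy$ to the following maximum principle. It is classical in substance and is a special case of \cite[Theorem~1.3]{IL}, but it has a direct algebraic proof.

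\begin{lemma}\label{max}
Let $V\subset\CN\times\C$ be the zero set of
\[
F(z,w)=w^d+a_1(z)w^{d-1}+\cdots+a_d(z),
\]
where $d\ge1$ and the $a_j$ are polynomials. If $X\subset\CN$ is compact and nonempty, then $V\cap(\hx\times\C)$ is contained in the polynomial hull of the compact set $V\cap(X\times\C)$.
\end{lemma}

Our terminology is standard. The \emph{polynomial hull} $\hx$ consists of the points $z\in\CN$ at which $|p(z)|\le\max_X|p|$ for every holomorphic polynomial $p$. We write $D$ for the open unit disc in $\C$. An \emph{analytic disc} in a set $S$ is an injective holomorphic map on $D$ with values in $S$. A \emph{Cantor set} is a space homeomorphic to the middle-thirds set; equivalently, it is a nonempty, compact, metrizable, totally disconnected space with no isolated points.

\section{The Proofs}

\begin{proof}[Proof of Lemma~\ref{max}]
Suppose that $(z_0,w_0)\in V$ is outside the hull of $V\cap(X\times\C)$. Then there are a polynomial $p$ and a number $\theta<1$ such that $p(z_0,w_0)=1$ and $|p|\le\theta$ on $V\cap(X\times\C)$. Let $w_1(z),\dots,w_d(z)$ be the roots of $F(z,\cdot)$, repeated according to multiplicity, and for $k\ge1$ put
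\[
R_k(z)=\prod_{j=1}^d\Bigl(1-p\bigl(z,w_j(z)\bigr)^k\Bigr).
\]
The right side is a symmetric polynomial in the roots with coefficients in $\C[z]$. It is therefore a polynomial in $z$ and $a_1(z),\dots,a_d(z)$, and so $R_k$ is a polynomial in $z$. Now $R_k(z_0)=0$, while $R_k\to1$ uniformly on $X$. For large $k$ the polynomial $1-R_k$ thus shows that $z_0\notin\hx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Q$ be the set of polynomials $q$ on $\CN$ with $|q|\le1$ on $\hx$. Let $q_0,q_1,\dots$ list the members of $Q$ with coefficients in $\mathbb Q+i\mathbb Q$, each one appearing infinitely often. Every $q\in Q$ is then the uniform limit on $\hx$ of a subsequence of $(q_n)$. Define polynomials on $\CN\times\C$ by
\begin{equation}\label{rec}
f_0=w,\qquad f_{n+1}=c_n\,(f_n^2-q_n),\qquad\text{where } c_n=4^{2^{n+1}}.
\end{equation}
By induction, $f_n$ has degree $2^n$ in $w$, and its leading coefficient is the constant $4^{n2^n}$. Set
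\[
L_n=\{(z,w)\in\hx\times\C:|f_n(z,w)|\le2\},\qquad L=\bigcap_{n\ge0}L_n,
\]
and
\[
Y=L\cap(X\times\C).
\]
From \eqref{rec} we have
\begin{equation}\label{square}
|f_n^2-q_n|\le 2/c_n\le1/8\qquad\text{on }L_{n+1}.
\end{equation}
Since $|q_n|\le1$ on $\hx$, this gives $L_{n+1}\subset L_n$. Since $L_0$ is compact, so are $L_n$, $L$, and $Y$. For each $z\in\hx$ the polynomial $f_n(z,\cdot)$ has a root, so the fibers of the $L_n$ over $z$ form a decreasing sequence of nonempty compact sets. Hence $L$ projects onto $\hx$.

\smallskip
\emph{Conditions} (i) \emph{and} (ii). Because $L$ projects onto $\hx$ and $Y$ is the part of $L$ over $X$, it is enough to show that $\hy=L$. A point $(z,w)\in\hy$ satisfies $z\in\hx$ and $|f_n(z,w)|\le\max_Y|f_n|\le2$ for all $n$, so $\hy\subset L$.

Conversely, let $y\in L$, let $p$ be a polynomial, and let $M>\max_Y|p|$. The compact sets $Y_n=L_n\cap(X\times\C)$ decrease to $Y$, so $|p|<M$ on $Y_n$ for some $n$. The level set $V=\{f_n=f_n(y)\}$ contains $y$, and $V\cap(X\times\C)\subset Y_n$ because $|f_n(y)|\le2$. Lemma~\ref{max}, applied to $F=4^{-n2^n}(f_n-f_n(y))$, gives $|p(y)|<M$. As $M$ and $p$ were arbitrary, $y\in\hy$.

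\smallskip
\emph{Condition} (iv). Let $(z,w)\in L$ and $|b|\le2$. If $w_1,\dots,w_{2^n}$ are the roots of $f_n(z,\cdot)-b$, then
\[
4^{n2^n}\prod_{j=1}^{2^n}|w-w_j|=|f_n(z,w)-b|\le4,
\]
and consequently
\begin{equation}\label{near}
\min_j|w-w_j|\le4^{1-n}.
\end{equation}
Taking $b=0$, we see that the fiber of $L$ over $z$, viewed in $\C$, is covered by $2^n$ closed discs of radius $4^{1-n}$. A connected subset of the fiber therefore projects onto intervals of length at most $2^{3-n}$ in the real and imaginary axes. This holds for every $n$, so the subset has at most one point.

\smallskip
\emph{Condition} (iii). Let $\sigma=(g_1,\dots,g_N,h):D\to L$ be holomorphic. Fix $\zeta_0\in D$ and $j\in\{1,\dots,N\}$, and choose $t>0$ so small that $q(z)=t\bigl(z_j-g_j(\zeta_0)\bigr)$ belongs to $Q$. Pass to a subsequence along which $q_n\to q$ uniformly on $\hx$. The holomorphic functions $f_n\circ\sigma$ are bounded by $2$, so by Montel's theorem a further subsequence converges to a holomorphic function $u$ on $D$. Since $c_n\to\infty$, \eqref{square} yields
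\[
u^2=t\bigl(g_j-g_j(\zeta_0)\bigr).
\]
Thus $u(\zeta_0)=0$, and $t\,g_j'(\zeta_0)=2u(\zeta_0)u'(\zeta_0)=0$. As $\zeta_0$ and $j$ were arbitrary, $g_1,\dots,g_N$ are constant. The connected set $\sigma(D)$ then lies in one fiber, and $\sigma$ is constant by (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cantor}]
Take for $X$ a Cantor set in $\C^2$ with nontrivial hull \cite{Rudin}, and let $Y\subset\C^3$ be the set just constructed. By (ii) and (iii), $\hy$ is nontrivial and contains no analytic disc. By (i), a connected subset of $Y$ lies in one fiber, so $Y$ is totally disconnected by (iv). It remains to check that no point $(z,w)\in Y$ is isolated.

Let $n$ be one of the infinitely many indices with $q_n\equiv1$. Then $f_n(z,w)\ne0$ by \eqref{square}. Applying \eqref{near} with $b=-f_n(z,w)$, we obtain $w'$ such that
\[
f_n(z,w')=-f_n(z,w)\qquad\text{and}\qquad 0<|w'-w|\le4^{1-n}.
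\]
By \eqref{rec}, $f_m(z,w')=f_m(z,w)$ for all $m>n$. Since the sets $L_m$ decrease, it follows that $(z,w')\in Y$. As $n$ can be taken arbitrarily large, $(z,w)$ is not isolated, and $Y$ is a Cantor set.
\end{proof}

\end{document}
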